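\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\operatorname}
\newcommand{\bigo}{\mathcal{O}}

\begin{document}

\title{On the Witten asymptotic conjecture at large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of the $\op{PSU}(N)$ Witten-Reshetikhin-Turaev invariants when the rank and the level both tend to infinity, at any relative speed, for the closed 3-manifolds having a negatively curved shadow. These include the Seifert manifolds over all orientable hyperbolic orbifolds and, for almost every fundamental shadow link, all its non-meridional Dehn fillings. In the 't Hooft limit, the free energy is that of the 3-sphere multiplied by the Euler characteristic of the shadow. For infinitely many hyperbolic manifolds, we obtain a complete $1/N$ expansion. The proof rests on a bound for shadow state sums, valid in every unitary modular category, and on an inequality for Vandermonde determinants at roots of unity.
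\end{abstract}

Chern-Simons theory with group $\op{SU}(N)$ and level $k$ has two classical limits. When $k\to\infty$ with $N$ fixed, Witten's conjecture \cite{Wi} describes the Witten-Reshetikhin-Turaev (WRT) invariant of a closed 3-manifold by a sum over flat connections. When $N$ and $k$ grow proportionally, which is the 't Hooft limit, the invariant is expected to have an expansion in $1/N$ resembling that of a string theory. For the sphere, this is the Gopakumar-Vafa duality \cite{GV}.

The second limit does not follow from the first. The number of terms in Witten's sum grows with $N$, their phases oscillate, and the remainders are not known to be uniform. For this reason, the mathematical literature on the large $N$ limit mostly deals with the contribution of the trivial connection.

In this paper we estimate the invariant itself, uniformly in the two parameters. Our starting point is the observation in \cite{Ch} that the largest term of the $\op{SU}(2)$ expansion of a Seifert manifold comes from the representations for which the fiber is central. We show that at large rank the corresponding term of the state sum outweighs all the others together. Moreover, this remains true when the base surface is replaced by a two-dimensional polyhedron, which brings in hyperbolic manifolds.

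\subsubsection*{Statement of the main result}

Consider a planar tetrahedral graph in $S^3$ and remove a small open ball around each vertex. We call the result a \emph{block}. It is bounded by four spheres, each with three marked points, and it contains six arcs. Take $c$ blocks and glue their spheres in pairs, reversing the orientation and matching the marked points. When the result $Y$ is connected, it is a connected sum of $c+1$ copies of $S^2\times S^1$. The arcs form a link $L\subset Y$, called a \emph{fundamental shadow link} \cite{CT}. Let $\Gamma$ be the 4-valent graph with a vertex for each block and an edge for each pair of glued spheres. A block is \emph{simple} if it is glued to four other blocks, all distinct.

Let $(F_f)_{f\in\mathcal R}$ be compact connected oriented 2-orbifolds, called \emph{regions}, whose boundary circles are in bijection with the components of $L$. Choose an oriented Seifert manifold over each region and glue it to the exterior of $L$, sending fibers to meridians. This gives a closed oriented manifold $M$. Its \emph{shadow} $X$ is obtained by attaching the regions to $\Gamma$ along the paths followed by $L$. We also allow $c=0$, with $Y$ empty and a single closed region. Then $M$ is a Seifert manifold and $X$ is its base. When all the regions are discs with at most one cone point, $M$ is a Dehn filling of the exterior of $L$. By \cite{CT}, every closed oriented 3-manifold is such a filling, even without cone points.

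Let $F_f^\circ$ be $F_f$ with a disc removed around each cone point. The Seifert piece over $F_f$ is $F^\circ_f\times S^1$ with some solid tori attached. The meridian of the $j$-th solid torus meets the fiber $p_j\geqslant 1$ times; cone points of order $1$ are allowed. Gluing this solid torus to another one, whose meridian is the fiber, gives a lens space $\Lambda_j$ with fundamental group $\Z/p_j\Z$. Set
$$ \chi^\circ=-c+\sum_f\chi(F_f^\circ),\qquad \chi(X)=\chi^\circ+\sum_j\frac1{p_j}. $$
Let $m_f$ be the number of arcs of $\partial F_f$ lying in simple blocks, and let $\chi(F_f)$ be the orbifold Euler characteristic. We define the curvature of a region by
$$ K_f=\chi(F_f)-\frac{m_f}{15}. $$
Three regions, possibly with repetitions, run along each edge of $\Gamma$. Let $\mathcal W$ be the cone of the $x\in[0,\infty)^{\mathcal R}$ whose three values at each edge satisfy the triangle inequalities. We say that $X$ is \emph{negatively curved} if there is $s>0$ such that
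\begin{equation}\label{eq:neg}
\sum_f K_fx_f\leqslant -s\sum_fx_f,\qquad\forall x\in\mathcal W .
\end{equation}
It is enough that all the $K_f$ be negative. Table \ref{tab:ex} gives examples; the manifolds of its last two lines are hyperbolic, cf.\ Section \ref{sec:geom}.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|l|c|}
\hline
$M$ & condition & $\chi(X)$\\ \hline
Seifert manifold over $F$ & $\chi(F)<0$ & $\chi(F)$\\ \hline
filling of a link, all blocks simple & all $p_j\geqslant 6$ & $-c+\sum 1/p_j$\\ \hline
filling of a knot, all blocks simple & any $p\geqslant 1$ & $-c+1/p$\\ \hline
\end{tabular}
\caption{Some negatively curved shadows}\label{tab:ex}
\end{table}

Throughout the paper, we write
$$ r=N+k,\qquad n=\min(N,k), $$
and we assume that \emph{$r$ is prime to $N$ and to all the $p_j$}. Let $Z_{N,k}$ be the $\op{PSU}(N)$ invariant at level $k$ \cite{KT,Le}, normalized by $Z_{N,k}(S^2\times S^1)=1$. It is defined up to a power of the framing anomaly, a complex number of modulus one, and our equalities hold for a suitable framing. If $\bar p$ is an inverse of $p$ modulo $r$, the invariant of a lens space of order $p$ has modulus
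$$ z_p=r^{-(N-1)/2}\prod_{j=1}^{N-1}\Bigl|2\sin\frac{\pi\bar pj}{r}\Bigr|^{N-j}>0 . $$

\begin{theo}\label{theo:main}
Assume that $X$ is negatively curved. There is $\delta>0$ such that
$$ Z_{N,k}(M)=Z_{N,k}(S^3)^{\chi^\circ}\prod_jZ_{N,k}(\Lambda_j)\;\bigl(1+\bigo(n^{-\delta})\bigr) $$
as $n\to\infty$, uniformly in $N$ and $k$.
\end{theo}

This single formula governs both limits. Write $N=n_1+\dots+n_p$ with integers $n_i$ differing by at most one, and set $c_p(N)=n_1^2+\dots+n_p^2-1$.

\begin{cor}\label{cor:limits}
Assume that $X$ is negatively curved.
\begin{enumerate}
\item If $r\to\infty$ and $N/r\to t\in(0,1)$, then
$$ \frac1{r^2}\log|Z_{N,k}(M)|\longrightarrow-\frac{\chi(X)}{4\pi^2}\sum_{m\geqslant1}\frac{1-\cos 2\pi mt}{m^3}. $$
\item If $N$ is fixed and large enough, $k^{-e(N)}|Z_{N,k}(M)|$ stays between two positive constants as $k\to\infty$, where
$$ e(N)=-\tfrac12\Bigl(\chi^\circ(N^2-1)+\sum_jc_{p_j}(N)\Bigr). $$
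\end{enumerate}
\end{cor}

In the 't Hooft limit we can go to all orders.

\begin{theo}\label{theo:expansion}
Assume that $X$ is negatively curved, that its regions are discs without cone points, and that $H_2(X,\Z)=0$. There are functions $a_\ell\in\C[e^{\pm i\pi t},1/\sin\pi t]$ such that
$$ Z_{N,k}(M)=Z_{N,k}(S^3)^{\chi(X)}\Bigl(1+\sum_{\ell\geqslant1}a_\ell(N/r)\,r^{-\ell}+\bigo(r^{-\infty})\Bigr), $$
uniformly when $N/r$ stays in a compact subset of $(0,1)$.
\end{theo}

This applies for instance to the integral fillings in the last line of Table \ref{tab:ex}. Finally, negative curvature is the generic case.

\begin{theo}\label{theo:generic}
Among all the gluings of $c$ numbered blocks, the proportion of those with the following property tends to $1$ as $c\to\infty$: every Dehn filling of the exterior of $L$ in which no slope is a meridian has a negatively curved shadow.
\end{theo}

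The $\op{SU}(N)$ invariant is the product of $Z_{N,k}(M)$ and of an abelian Gauss sum \cite{KT}. For odd $N$, this sum has modulus $(|H^1(M,\Z/N\Z)|/N)^{1/2}$, so Corollary \ref{cor:limits} then holds for $\op{SU}(N)$ as well. We do not treat arbitrary closed 3-manifolds, nor the levels excluded by the coprimality assumption. The constant $15$ is probably not optimal.

\subsubsection*{Comparison with earlier results}

For a fixed group, the asymptotics of Seifert manifolds are studied in \cite{Ro,HT,Ch}, and Witten's conjecture is proved for the $\op{SU}(2)$ invariants of Seifert homology spheres in \cite{AHL}. Surgeries on the figure eight knot are treated in \cite{CM}, and mapping tori in \cite{AP}. None of these results is uniform in the rank. Dehn fillings of fundamental shadow links are considered in \cite{Sh,MWYY}, for $\op{SU}(2)$ at the non-unitary root of the volume conjecture.

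At large rank, the contribution of the trivial connection of a Seifert rational homology sphere is a matrix integral \cite{Ma}, analyzed in \cite{BE}. For any rational homology sphere, the coefficients of its genus expansion are analytic at small coupling \cite{GLM}. The matrix integral depends on the Euler number, whereas the limit in Corollary \ref{cor:limits} does not. The full sum over integrable weights of a circle bundle has been studied in the physics literature, see \cite{BT,CDN}. We are not aware of a published determination of the 't Hooft limit of the WRT invariants of a hyperbolic manifold, or of a Seifert homology sphere with infinite fundamental group.

Our strategy is modeled on the count by Liebeck and Shalev \cite{LS} of the morphisms from a Fuchsian group to a symmetric group. They combine the convergence of a representation zeta function with the character bound of Fomin and Lulov \cite{FL}. We prove analogues of both statements for quantum groups at roots of unity. For the classical group $\op{SU}(N)$, the convergence of the zeta function is due to \cite{GuLM}. The state sum of Section \ref{sec:state} is a form of Turaev's shadow formula \cite{Tu}. Fourier positivity of a related continuous kernel is used in \cite{BE}.

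\subsubsection*{Sketch of the proof}

The invariant of $M$ is a sum over the colorings $(\la_f)$ of the regions. We show that the term of a coloring, divided by the term of the trivial coloring, is essentially at most $\prod_f d_{\la_f}^{K_f}$, where $d_\la$ is the quantum dimension.

The factor coming from the blocks is a contraction of $6j$-symbols. Each ordering of the blocks turns this contraction into a composition of operators, whose norms are controlled by unitarity. Averaging over the orderings gives the exponent $-m_f/15$.

A color of $\op{PSU}(N)$ is a subset $A$ of $\Z/r\Z$ with $N$ elements, up to translation. Its dimension is proportional to a Vandermonde determinant $\si(A)$, and a cone point of order $p$ contributes $\si(\bar pA)$. We prove that $\si(\bar pA)\leqslant\si(A)^{1/p}$, which accounts for the term $1/p$ of the orbifold Euler characteristic. It then remains to show that $\sum_\la d_\la^{-s}$ tends to $1$ for every $s>0$. This comes from the concavity of $\log\sin$.

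\subsubsection*{Outline of the paper}

Section \ref{sec:state} contains the state sum and its estimate in an arbitrary unitary modular category. Section \ref{sec:fourier} proves the inequality for Vandermonde determinants, and Section \ref{sec:dim} the estimates on quantum dimensions. These are combined in Section \ref{sec:asympt}. In Section \ref{sec:geom} we discuss the examples, prove Theorem \ref{theo:generic} and interpret the exponent $e(N)$.

\section{The Witten-Reshetikhin-Turaev invariant and the shadow}\label{sec:state}

In this section, $Z$ is the topological quantum field theory of any unitary modular category \cite{Tu}. The colors are the simple objects. We denote by $0$ the trivial color, by $d_\la\geqslant1$ the dimensions, and we set $D^2=\sum d_\la^2$. Thus $Z(S^3)=D^{-1}$ and $S_{0\la}=d_\la/D$. Let $\rho$ be the projective representation of $\op{SL}(2,\Z)$ generated by the matrices $S$ and $T$.

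A coloring $\la=(\la_f)$ of the regions colors the link $L$, which is framed by the boundaries of the $F_f^\circ$. We set $\langle L,\la\rangle=D^{-c}Z(Y,L,\la)$, and $\langle L,\la\rangle=1$ if $c=0$. Note that $\langle L,0\rangle=1$.

\begin{lem}\label{lem:state}
There are matrices $\gamma_j\in\op{SL}(2,\Z)$ with lower left entry $p_j$ such that
$$ Z(M)=D^c\sum_\la\langle L,\la\rangle\prod_fS_{0\la_f}^{\chi(F_f^\circ)}\prod_j\rho(\gamma_j)_{\la_{f(j)}0}, $$
where $f(j)$ is the region containing the $j$-th cone point. Furthermore $\rho(\gamma_j)_{00}=Z(\Lambda_j)$.
\end{lem}

\begin{proof}
Cut $M$ along the boundary tori of the $F_f^\circ\times S^1$. For each torus, use the orthonormal basis $(e_\mu)$ given by the solid torus whose meridian is the fiber, with core colored by $\mu$. By the Verlinde formula, the vector of $F_f^\circ\times S^1$ is $\sum_\mu S_{0\mu}^{\chi(F_f^\circ)}e_\mu\otimes\dots\otimes e_\mu$. The coefficients of the exterior of $L$ are the invariants of $(Y,L)$ with colored components. The vector of the $j$-th solid torus is $\rho(\gamma_j)e_0$. The gluing axiom gives the result.
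\end{proof}

For three colors $a,b,e$, endow $V_{abe}=\op{Hom}(1,a\otimes b\otimes e)$ with the scalar product $v^*\circ u$. Decomposing $a\otimes b$ shows that $d_e\dim V_{abe}\leqslant d_ad_b$. This inequality and its permutations imply
\begin{equation}\label{eq:mult}
\dim V_{abe}\leqslant\min(d_a,d_b,d_e),\qquad V_{abe}\neq0\ \Rightarrow\ d_e\leqslant d_ad_b .
\end{equation}

Consider a block with colored arcs. Let $V_1,\dots,V_4$ be the spaces of its spheres, and let $d_{ij}$ be the dimension of the color of the arc joining the spheres $i$ and $j$. Evaluation of the tetrahedral graph is a linear form $\Theta$ on $V_1\otimes\dots\otimes V_4$. For $J\subset\{1,2,3,4\}$, let $\|\Theta\|_J$ be its norm as a bilinear form on $\bigotimes_{j\in J}V_j\times\bigotimes_{j\notin J}V_j$. In particular, $\|\Theta\|_\emptyset$ is the Hilbert-Schmidt norm, and it dominates the others.

\begin{lem}\label{lem:6j}
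We have
$$ \|\Theta\|_{\{1,2\}}\leqslant(d_{12}d_{34})^{-1/2},\qquad\|\Theta\|_{\{1\}}\leqslant(d_{23}d_{24}d_{34})^{-1/6},\qquad\|\Theta\|_\emptyset\leqslant1 . $$
\end{lem}

\begin{proof}
Joining the vertices $1$ and $2$ along their common arc maps $V_1\otimes V_2$ to the space of invariants of the four outgoing colors. By Schur's lemma, this map is $d_{12}^{-1/2}$ times an isometry. Similarly, $V_3\otimes V_4$ maps to the dual space by $d_{34}^{-1/2}$ times an isometry. Since $\Theta$ is the pairing of the two images, the first bound follows.

Fix a unit vector $u_1\in V_1$ and let $u_2$ run over an orthonormal basis of $V_2$. By the first bound and (\ref{eq:mult}),
$$ \sum_{u_2}\|\Theta(u_1,u_2,\cdot,\cdot)\|^2\leqslant\frac{\dim V_2}{d_{12}d_{34}}\leqslant\frac1{d_{34}} . $$
So $\|\Theta\|_{\{1\}}^2\leqslant 1/d_{34}$. The same holds with $d_{23}$ and $d_{24}$, and the second bound is the geometric mean of these three. Summing also over a basis of $V_1$ gives $\|\Theta\|_\emptyset^2\leqslant d_{12}/d_{34}$. By symmetry $\|\Theta\|_\emptyset^2\leqslant d_{34}/d_{12}$, whence the last bound.
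\end{proof}

\begin{prop}\label{prop:decay}
If $\langle L,\la\rangle\neq0$, then $(\log d_{\la_f})\in\mathcal W$ and
$$ |\langle L,\la\rangle|\leqslant\prod_fd_{\la_f}^{-m_f/15}. $$
\end{prop}

\begin{proof}
Cut $Y$ along its $2c$ spheres. A ball containing a trivalent vertex $u$ has squared norm $\|u\|^2/D$. So each sphere contributes a factor $D$ and a sum over an orthonormal basis of its space, while each block contributes $D^{-1}\Theta$. Therefore $\langle L,\la\rangle$ is the contraction of the forms $\Theta_v$ along the edges of $\Gamma$. The pairings attached to the edges are unitary, since gluing diffeomorphisms and changes of framing act unitarily. The first assertion now follows from (\ref{eq:mult}).

We first contract the loops of $\Gamma$. A loop joining the spheres $1$ and $2$ of a block amounts to inserting a vector of norm $(\dim V_1)^{1/2}\leqslant d_{12}^{1/2}$. By Lemma \ref{lem:6j}, the remaining form has Hilbert-Schmidt norm at most $d_{34}^{-1/2}\leqslant1$. A second loop leaves a scalar of modulus at most $1$.

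Now order the vertices of $\Gamma$, and let $J_v$ be the set of edges joining $v$ to earlier vertices. View the form at $v$ as an operator from the spaces of the edges in $J_v$ to the spaces of its other edges. The contraction is the composition of these operators, each tensored with an identity. Non-simple blocks have norm at most $1$, so
$$ |\langle L,\la\rangle|\leqslant\prod_{v\text{ simple}}\|\Theta_v\|_{J_v}. $$
Take the geometric mean over all orderings. For a simple block, $|J_v|$ is uniformly distributed on $\{0,\dots,4\}$, and $J_v$ is uniform among the subsets of its size. Fix the arc joining the spheres $1$ and $2$. With probability $\frac15\cdot\frac13$, $J_v$ is $\{1,2\}$ or $\{3,4\}$, and Lemma \ref{lem:6j} gives the factor $d_{12}^{-1/2}$. With probability $\frac25\cdot\frac12$, $J_v$ or its complement is $\{3\}$ or $\{4\}$, and the lemma gives $d_{12}^{-1/6}$. The mean exponent of $d_{12}$ is thus $-\frac1{30}-\frac1{30}=-\frac1{15}$.
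\end{proof}

Introduce the zeta function $\zeta(s)=\sum_\la d_\la^{-s}$ of the category. When there are no exceptional fibers, we already obtain a bound which is independent of any limit.

\begin{theo}\label{theo:universal}
Assume that (\ref{eq:neg}) holds and that all the $p_j$ are equal to $1$. Then, for every unitary modular category,
$$ \bigl|D^{\chi(X)}Z(M)-1\bigr|\leqslant\zeta(s)^{|\mathcal R|}-1 . $$
\end{theo}

\begin{proof}
Each $\gamma_j$ has the form $T^uST^v$, so $|\rho(\gamma_j)_{\mu0}|=S_{0\mu}$. In Lemma \ref{lem:state}, the trivial coloring contributes $D^{-\chi(X)}$. By Proposition \ref{prop:decay} and (\ref{eq:neg}), any other term divided by this one has modulus at most $\prod_fd_{\la_f}^{-s}$.
\end{proof}

\section{The discrete Fourier transform of the logarithm of a sine}\label{sec:fourier}

For a subset $A$ of $\Z/r\Z$, define
$$ \si(A)=r^{-|A|/2}\prod_{\{x,y\}\subset A}\Bigl|2\sin\frac{\pi(x-y)}r\Bigr| , $$
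the product being over pairs of distinct elements. We write $I$ for an interval of $\Z/r\Z$, that is, a set of consecutive residues.

\begin{theo}\label{theo:dilation}
Let $p\geqslant1$. There is a constant $C$, depending only on $p$, such that for every $r\geqslant2$ prime to $p$, every subset $A$ and every interval $I$,
$$ \si(\bar pA)\leqslant\si(A)^{1/p},\qquad\si(\bar pI)\geqslant r^{-C}\si(I)^{1/p}. $$
\end{theo}

Let $\psi$ be the digamma function and $\gamma$ Euler's constant. Let $g$ be the 1-periodic function on $\R\setminus\Z$ given by
$$ g(t)=-\gamma-\tfrac12\bigl(\psi(t)+\psi(1-t)\bigr),\qquad0<t<1 . $$
It is even, and convex on $(0,1)$. Hence it is a decreasing function of the distance $\|t\|$ from $t$ to $\Z$, with minimum $g(1/2)=2\log2>0$. Near $0$ we have $g(t)=1/(2|t|)+o(1)$. Set $\hat A(j)=\sum_{x\in A}e^{2i\pi jx/r}$.

\begin{lem}\label{lem:energy}
We have
$$ -2\log\si(A)=\frac1r\sum_{j=1}^{r-1}g(j/r)\,|\hat A(j)|^2 . $$
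In particular, $A$ and its complement have the same $\si$.
\end{lem}

\begin{proof}
Gauss's digamma theorem \cite[Theorem 1.2.7]{AAR} gives
$$ \sum_{m=1}^{r-1}\cos\frac{2\pi jm}r\,\log\Bigl(2\sin\frac{\pi m}r\Bigr)=\log r-g(j/r),\qquad0<j<r . $$
For $j=0$ the sum equals $\log r$. The formula follows by Fourier inversion, because $\sum_j|\hat A(j)|^2=r|A|$. Taking the complement changes only the sign of $\hat A(j)$ for $j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dilation}]
Set $h(t)=g(pt)-g(t)/p$. The Fourier transform of $\bar pA$ at $pj$ is $\hat A(j)$, so Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:defect}
2\log\frac{\si(A)^{1/p}}{\si(\bar pA)}=\frac1r\sum_{j=1}^{r-1}h(j/r)\,|\hat A(j)|^2 .
\end{equation}
The multiplication formula $\psi(pt)=\log p+\frac1p\sum_{l=0}^{p-1}\psi(t+l/p)$ implies
$$ h(t)=-\log p+\frac1p\sum_{l=1}^{p-1}g(t+l/p). $$
Thus $h$ is smooth, even and convex on $(-1/p,1/p)$. The expansion of $g$ at the origin shows that $h(0)=0$. So $h\geqslant0$ on this interval, and $h(t)=\bigo(t^2)$.

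For a general $t$ with $pt\notin\Z$, choose $t_0\equiv t$ modulo $1/p$ with $|t_0|\leqslant1/(2p)$. Then $g(pt)=g(pt_0)$, and $g(t)\leqslant g(t_0)$ because $\|t\|\geqslant|t_0|$. Hence $h(t)\geqslant h(t_0)\geqslant0$, which proves the first inequality.

For an interval, $|\hat I(j)|\leqslant1/|\sin(\pi j/r)|$. Since $h(t)=\bigo(t^2)$ near $0$ and $h(t)\leqslant g(pt)$ everywhere, we have $h(t)/\sin^2\pi t\leqslant C/\|pt\|$. So the right-hand side of (\ref{eq:defect}) is $\bigo(\log r)$.
\end{proof}

\section{Quantum dimensions at large rank}\label{sec:dim}

\subsection{The modular data of $\op{PSU}(N)$}

Let $Q$ be the root lattice of $\op{SU}(N)$ and $\varrho$ the half-sum of the positive roots. Since $N$ and $k$ are coprime, the weights of level $k$ belonging to $Q$ span a modular subcategory of the unitary category of $\op{SU}(N)$ at level $k$. This subcategory defines $Z_{N,k}$, see \cite{KT,Bl}.

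To a weight $\la=(\la_1\geqslant\dots\geqslant\la_N)$ of level $k$, we associate the subset
$$ A_\la=\{\la_i+N-i;\ 1\leqslant i\leqslant N\}\subset\Z/r\Z , $$
which is defined up to translation. Two weights give the same class exactly when they differ by tensoring with one of the $N$ invertible objects. Each such orbit contains exactly one weight in $Q$. So the colors of $\op{PSU}(N)$ correspond to the translation classes of subsets with $N$ elements. The trivial color corresponds to the interval $I$.

\begin{lem}\label{lem:lens}
If the lower left entry $p$ of $\gamma\in\op{SL}(2,\Z)$ is prime to $r$, then
$$ |\rho(\gamma)_{\la0}|=\sqrt r\,\si(\bar pA_\la). $$
\end{lem}

\begin{proof}
Let $\xi=e^{2i\pi/r}$. The twists $\xi^{(\la,\la+2\varrho)/2}$ are $r$-th roots of unity. By the congruence theorem \cite{NS}, the projective representation $\rho$ therefore factors through $\op{SL}(2,\Z/r\Z)$. In this group, two matrices with the same invertible lower left entry differ by left and right multiplication by powers of $T$. So we may assume that $\gamma=ST^pS$.

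Set $x_\la=\la+\varrho$ if $N$ is odd, and $x_\la=\la+(1+r)\varrho$ if $N$ is even. Then $x_\la\in Q$, and the $x_\la$ represent the free orbits of the Weyl group $W$ in $Q/rQ$. Identify $e_\la$ with the normalized antisymmetrization of the delta function at $x_\la$. By the Kac-Peterson formulas, $S$ and $T$ become, up to scalars of modulus one, the operator with kernel $r^{-(N-1)/2}\xi^{-(x,y)}$ and the multiplication by $\xi^{|x|^2/2}$. Completing the square, we see that $ST^pS$ has kernel $r^{-(N-1)/2}\xi^{-\bar p|x+y|^2/2}$, again up to such a scalar. Hence
$$ |\rho(\gamma)_{\la0}|=r^{-(N-1)/2}\Bigl|\sum_{w\in W}\op{sgn}(w)\,\xi^{-\bar p(x_\la,w\varrho)}\Bigr| , $$
and we conclude by the Weyl denominator formula.
\end{proof}

In particular $|\rho(\gamma)_{00}|=z_p$. If we define
$$ d(A)=\frac{\si(A)}{\si(I)},\qquad R_p(A)=\frac{\si(\bar pA)}{\si(\bar pI)}, $$
then $d_\la=d(A_\la)$ and $|\rho(\gamma)_{\la0}/\rho(\gamma)_{00}|=R_p(A_\la)$. By Lemma \ref{lem:energy}, both $d$ and $R_p$ are unchanged when we take complements, which exchanges $N$ and $k$. So in the proofs of this section \emph{we assume that $N\leqslant k$}, that is, $n=N$.

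\subsection{The zeta function}

Write $A=\{x_1<\dots<x_N\}$ with $x_N-x_1<r$, and extend the sequence by $x_{i+N}=x_i+r$. The gaps $a_i=x_{i+1}-x_i-1$, indexed by $i\in\Z/N\Z$, are non-negative and have sum $k$. For $0<i<N$, set $\delta_i=\min(i,N-i)$.

\begin{prop}\label{prop:gaps}
For $N$ large enough and $k\geqslant N$, the gaps of any $A$ can be renumbered cyclically so that
$$ \log d(A)\geqslant\frac{\log N}{40}\sum_{i=1}^{N-1}\sqrt{\delta_i}\,\log(1+a_i). $$
\end{prop}

\begin{proof}
For $0<\ell<N$ and $0\leqslant t\leqslant k$, let $\phi_\ell(t)$ be $\log\sin(\pi(\ell+t)/r)$ minus the affine function with the same values at $0$ and $k$. By concavity, $\phi_\ell\geqslant0$. For a proper non-empty interval $J$ of $\Z/N\Z$, let $a_J=\sum_{i\in J}a_i$. These intervals correspond to the ordered pairs of distinct points of $A$, the difference of the two points being $|J|+a_J$. We claim that
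\begin{equation}\label{eq:windows}
2\log d(A)=\sum_J\phi_{|J|}(a_J).
\end{equation}
Indeed, $\sum_{|J|=\ell}a_J=\ell k$ does not depend on $A$, so the two sides differ by a constant. Both vanish for $A=I$, since then each $a_J$ is $0$ or $k$.

Next, $\phi_\ell''(t)\leqslant-(\ell+t)^{-2}$, which gives
$$ \phi_\ell(t)\geqslant\log(1+t/\ell)-\frac tk\log(1+k/\ell). $$
Assume that $\ell\leqslant N/3$ and $t\leqslant k/2$. For $y\geqslant3$ we have $(1+y/2)^8\geqslant(1+y)^5$. Using this with $y=k/\ell$, and the concavity of the logarithm, we get
$$ \log(1+t/\ell)\geqslant\frac{2t}k\log\Bigl(1+\frac k{2\ell}\Bigr)\geqslant\frac54\cdot\frac tk\log(1+k/\ell). $$
Consequently $\phi_\ell(t)\geqslant\frac15\log(1+t/\ell)$.

Any two intervals with $a_J>k/2$ intersect. Those of length at most $N/3$ all meet one of them, so they lie in a proper arc of $\Z/N\Z$ and have a common element. Number this element $0$. Then every $J$ of length $\ell\leqslant N/3$ which avoids $0$ has $a_J\leqslant k/2$, and Jensen's inequality gives
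$$ \phi_\ell(a_J)\geqslant\frac1{5\ell}\sum_{i\in J}\log(1+a_i). $$
An index $i$ belongs to $\min(\ell,\delta_i)$ of these intervals. So (\ref{eq:windows}) implies
$$ \log d(A)\geqslant\sum_{i=1}^{N-1}b_i\log(1+a_i),\qquad b_i=\frac1{10}\sum_{\ell\leqslant N/3}\min(1,\delta_i/\ell). $$
If $\delta_i\leqslant\sqrt N$, the terms with $\ell\geqslant\sqrt N$ give $b_i\geqslant\delta_i(\log N)/40$ for large $N$. If $\delta_i>\sqrt N$, the terms with $\ell\leqslant\delta_i$ give $b_i\geqslant\delta_i/20$. In both cases $b_i\geqslant\sqrt{\delta_i}(\log N)/40$ for large $N$.
\end{proof}

For two partitions $\mu$ and $\mu'$, let $[\mu,\mu']$ be the weight
$$ (\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\mu'_2,-\mu'_1). $$
We say that $A$ is \emph{$K$-bounded} if it is a translate of $A_{[\mu,\mu']}$ with $|\mu|+|\mu'|\leqslant K$. For $n>2K$, this property is preserved by taking the complement, which transposes the partitions.

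\begin{cor}\label{cor:zeta}
\begin{enumerate}
\item For every $s>0$, there is $\delta>0$ such that $\zeta(s)=1+\bigo(n^{-\delta})$ as $n\to\infty$.
\item For every $B$, there is $K$ such that, for $n$ large, $d(A)\leqslant n^B$ implies that $A$ is $K$-bounded.
\end{enumerate}
\end{cor}

\begin{proof}
The sequence $(a_1,\dots,a_{N-1})$ determines $A$ up to translation, and it vanishes only for the interval. Set $\beta=s(\log N)/40$. For $y\geqslant2$ we have $\sum_{a\geqslant1}(1+a)^{-y}\leqslant3\cdot2^{-y}$. So Proposition \ref{prop:gaps} gives
$$ 1\leqslant\zeta(s)\leqslant\prod_{i=1}^{N-1}\bigl(1+3\cdot2^{-\beta\sqrt{\delta_i}}\bigr)=1+\bigo(2^{-\beta}). $$
If $d(A)\leqslant N^B$, then $\sum\sqrt{\delta_i}\log(1+a_i)\leqslant40B$. So the $a_i$ with $i\neq0$ are bounded, and they vanish unless $\delta_i$ is bounded.
\end{proof}

\subsection{The contribution of an exceptional fiber}

Theorem \ref{theo:dilation} gives
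\begin{equation}\label{eq:lossy}
R_p(A)\leqslant r^Cd(A)^{1/p}.
\end{equation}
We need to remove the factor $r^C$, which matters for small colors and when $k$ is much larger than $N$.

\begin{prop}\label{prop:character}
Let $p\geqslant1$ and $\ep>0$. There is a constant $C$ such that, for $n$ large, $r$ prime to $p$, and every $A$,
$$ R_p(A)\leqslant C\,d(A)^{1/p+\ep}. $$
\end{prop}

\begin{proof}
Below, $C$ denotes various constants independent of $A$, $N$ and $k$. Number $A$ as in Proposition \ref{prop:gaps}, and view it as a set of integers. Its diameter $\Delta=x_N-x_1$ satisfies
\begin{equation}\label{eq:diam}
\Delta\leqslant N\prod_{i=1}^{N-1}(1+a_i)\leqslant N\,d(A)^{40/\log N}.
\end{equation}
Let $\nu(m)$ be the number of pairs of $A$ with difference $m>0$, minus the same number for $I=\{1,\dots,N\}$. Write $\bar p=(1+er)/p$, where $e$ depends only on $r$ modulo $p$ and is prime to $p$. Then
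\begin{equation}\label{eq:product}
R_p(A)=\prod_m\Bigl|\sin\Bigl(\frac{\pi em}p+\frac{\pi m}{pr}\Bigr)\Bigr|^{\nu(m)} .
\end{equation}
The integer $w=\sum_{p\mid m}\nu(m)$ is non-negative. Indeed, it compares the numbers of pairs congruent modulo $p$, and $I$ is distributed among the residues as evenly as possible. For $p=1$, (\ref{eq:product}) gives $d(A)$, and $w=0$.

\emph{Reduction of the level.} Let $r'\leqslant r$ be the smallest integer congruent to $r$ modulo $p$ with $r'\geqslant\min(r,N^2\Delta)$. Denote by $R'_p$ and $d'$ the quantities computed in $\Z/r'\Z$. Suppose that $r'<r$. Then $m/r'\leqslant N^{-2}$ for all the differences $m$ which occur. Up to a factor $1+\bigo(N^{-2})$, the sine in (\ref{eq:product}) has modulus $|\sin(\pi em/p)|$ if $p\nmid m$, and $\pi m/(pr)$ if $p\mid m$. The same holds with $r'$. Since $\sum|\nu(m)|\leqslant N^2$, we obtain
$$ R_p(A)\leqslant C(r'/r)^wR_p'(A)\leqslant CR'_p(A),\qquad d'(A)\leqslant Cd(A). $$
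These bounds are trivial if $r'=r$. Apply (\ref{eq:lossy}) in $\Z/r'\Z$, and use $r'\leqslant N^2\Delta+p$ together with (\ref{eq:diam}). For large $N$, this gives
$$ R_p(A)\leqslant N^Cd(A)^{1/p+\ep/2}. $$
The proposition is thus proved when $d(A)\geqslant N^{2C/\ep}$.

\emph{Bounded colors.} Otherwise, by Corollary \ref{cor:zeta}, $A$ is a translate of $A_{[\mu,\mu']}$ with $|\mu|+|\mu'|$ bounded. Recall that, in the set of integers attached to a partition, the hooks of length $m$ correspond to the elements $x$ such that $x-m$ is not an element. The two ends of $A$ are modified independently. So, for $m<N-C$, the number $-\nu(m)$ is the total number of hooks of length $m$ in $\mu$ and $\mu'$. The remaining $m$ with $\nu(m)\neq0$ satisfy $|m-N|\leqslant C$, and $\sum|\nu(m)|\leqslant C$.

All these $m$ are at most $3r/4$, because $N\leqslant r/2$. In (\ref{eq:product}), the sines with $p\nmid m$ are therefore bounded away from zero, and the others are comparable to $m/r$. Hence, up to factors bounded above and below,
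$$ R_p(A)\asymp(N/r)^w\prod_{p\mid m}(m/N)^{\nu(m)}\asymp(N/r)^wN^{h_p}, $$
where $h_p$ is the number of hooks of $\mu$ and $\mu'$ with length divisible by $p$. For $p=1$, this says that $d(A)\asymp N^{|\mu|+|\mu'|}$. For any partition, the number of hooks of length divisible by $p$ is its $p$-weight \cite[2.7.40]{JK}, so $h_p\leqslant(|\mu|+|\mu'|)/p$. Since $w\geqslant0$, we conclude that $R_p(A)\leqslant Cd(A)^{1/p}$.
\end{proof}

\section{Asymptotic behavior of $Z_{N,k}(M)$}\label{sec:asympt}

\subsection{The leading term}

\begin{proof}[Proof of Theorem \ref{theo:main}]
In Lemma \ref{lem:state}, the trivial coloring contributes
$$ Z_0=Z_{N,k}(S^3)^{\chi^\circ}\prod_jZ_{N,k}(\Lambda_j), $$
which is non-zero by Lemma \ref{lem:lens}. Write $Z_{N,k}(M)=Z_0\sum_\la u(\la)$, so that $u(0)=1$ and
$$ |u(\la)|=|\langle L,\la\rangle|\prod_fd_{\la_f}^{\chi(F_f^\circ)}\prod_jR_{p_j}(A_{\la_{f(j)}}). $$
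Choose $\ep>0$ such that $\ep$ times the number of cone points is at most $s/2$. By Propositions \ref{prop:decay} and \ref{prop:character}, either $u(\la)=0$, or $(\log d_{\la_f})\in\mathcal W$ and $|u(\la)|\leqslant C\prod_fd_{\la_f}^{K_f+s/2}$. So (\ref{eq:neg}) gives
\begin{equation}\label{eq:term}
|u(\la)|\leqslant C\prod_fd_{\la_f}^{-s/2}.
\end{equation}
Therefore $|Z_{N,k}(M)/Z_0-1|\leqslant C(\zeta(s/2)^{|\mathcal R|}-1)$, and we apply Corollary \ref{cor:zeta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
For $n$ large enough, the modulus of $Z_{N,k}(M)/Z_0$ lies between $1/2$ and $3/2$. By Theorem \ref{theo:dilation}, $\log z_p=\frac1p\log z_1+\bigo(\log r)$. Hence
$$ \log|Z_{N,k}(M)|=\chi(X)\log z_1+\bigo(\log r). $$
As a Riemann sum, $r^{-2}\log z_1$ tends to
$$ \int_0^t(t-x)\log(2\sin\pi x)\,dx=-\frac1{4\pi^2}\sum_{m\geqslant1}\frac{1-\cos2\pi mt}{m^3}, $$
which proves the first part. For fixed $N$, the factors of $z_p$ with $p\mid j$ are comparable to $1/k$, and the others are comparable to $1$. So $z_p\asymp k^{-c_p(N)/2}$, which proves the second part.
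\end{proof}

\subsection{The complete expansion}

\begin{proof}[Proof of Theorem \ref{theo:expansion}]
Here $n\asymp r$ and $u(\la)=\langle L,\la\rangle\prod_fd_{\la_f}$. By (\ref{eq:term}), the colorings for which some $d_{\la_f}$ exceeds $n^B$ contribute at most
$$ Cn^{-Bs/4}\zeta(s/4)^{|\mathcal R|}=\bigo(n^{-Bs/4}). $$
By Corollary \ref{cor:zeta}, the other colorings belong to a list described by finitely many families of partitions $(\mu_f,\mu_f')$, independent of $N$ and $k$. The color $\la_f$ is the tensor product of $[\mu_f,\mu_f']$ with an invertible object. It suffices to expand each corresponding term.

Call $|\mu|-|\mu'|$ the charge of $[\mu,\mu']$. For large $n$, the fusion products of bounded weights are the classical tensor products. Their constituents are bounded, and the charge is additive. A non-trivial invertible object is not a bounded weight. So if the space of a sphere is non-zero, the three charges at this sphere, counted with orientations, have sum zero. Thus $u(\la)\neq0$ implies that the charges form a 2-cycle of $X$. Since $H_2(X,\Z)=0$, they all vanish. Then $[\mu_f,\mu'_f]$ lies in $Q$, and is equal to $\la_f$.

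Let $q=e^{i\pi/r}$ and $\{j\}=q^j-q^{-j}$. Let $\mathcal A$ be the ring generated over $\C$ by $q^{\pm1}$, $q^{\pm N}$, the $\{j\}^{-1}$ with $j\neq0$, and the $\{N+j\}^{-1}$ with $j\in\Z$. We claim that, for large $n$, $u(\la)$ is given by an expression in $\mathcal A$ which is independent of $N$ and $k$.

We use the description of the category by Hecke algebras \cite{We,Bl}. All the colors have charge zero, so we may use the $\mathfrak{gl}_N$ normalization of the braiding. By Koike's formula \cite{Ko}, $[\mu,\mu']$ is a fixed integral combination of products $V_\alpha\otimes V_\beta^*$ with $|\alpha|=|\beta|$. Each $V_\alpha$ is the image of a Hecke idempotent, with coefficients in $\mathcal A$, acting on a tensor power of the vector representation $V$. So $\langle L,\la\rangle$ is a combination of invariants of links colored by $V$, which cross each gluing sphere equally often in the two directions.

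For $b$ crossings in each direction and $n>b$, the space of a sphere is the Hecke algebra $\op{End}(V^{\otimes b})$, and its pairing is given by the quantum trace. The weights of this trace are the dimensions of the $V_\alpha$ with $|\alpha|=b$. These are products of factors $\{N+j\}/\{h\}$, so the inverse pairing has coefficients in $\mathcal A$. Cutting along the spheres leaves links in $S^3$. Their invariants are HOMFLYPT polynomials in $q$ and $q^N$, and the powers of $D$ cancel as in Proposition \ref{prop:decay}. The dimensions $d_{\la_f}$ belong to $\mathcal A$ by the same formula of Koike. This proves the claim.

Set $t=N/r$. Then $q^N=e^{i\pi t}$, $\{j\}=2i\sin(\pi j/r)$ and $\{N+j\}=2i\sin\pi(t+j/r)$. So every element of $\mathcal A$ has a Laurent expansion in $1/r$ with coefficients in $\C[e^{\pm i\pi t},1/\sin\pi t]$, uniformly on compact subsets of $(0,1)$. Since $B$ is arbitrary, $Z_{N,k}(M)/Z_0$ has such an expansion to all orders. The coefficients are unique, because every $t\in(0,1)$ is a limit of admissible ratios $N/r$. By Theorem \ref{theo:main}, the expansion starts with $1$.
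\end{proof}

\section{Geometric interpretation}\label{sec:geom}

\subsection{Hyperbolic examples}

Assume that all the regions are discs. Let $\ell_f$ be the number of arcs of $\partial F_f$, and $p_f$ the order of the cone point of $F_f$, so that $\chi(F_f)=1/p_f$.

\begin{prop}
If $K_f<0$ for every $f$, then $M$ is hyperbolic.
\end{prop}

\begin{proof}
By \cite{CT}, the complement of $L$ is hyperbolic and is made of $2c$ regular ideal octahedra. It has disjoint cusps, the $f$-th torus being a union of $\ell_f$ flat annuli of height $1$ whose cores are meridians. The filling slope thus has length at least $p_f\ell_f\geqslant p_fm_f>15$. We conclude by the $2\pi$ theorem \cite{BH} and geometrization.
\end{proof}

If all the blocks are simple, then $m_f=\ell_f\geqslant3$, which gives the second line of Table \ref{tab:ex}. Every connected 4-valent graph is the graph of a knot. Indeed, if $L$ is disconnected, two different components cross the same sphere, and changing the gluing by a transposition merges them. For a knot whose blocks are simple, $m_f=6c\geqslant30$, which gives the third line. Moreover $H_2(X,\Z)=0$ in this case, since the region runs three times along each edge.

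\subsection{Generic shadows}

\begin{proof}[Proof of Theorem \ref{theo:generic}]
For a uniformly random gluing, $\Gamma$ is a random 4-regular graph in the pairing model. We use three standard facts \cite{Wo}. The graph is connected with probability tending to $1$. For fixed $\ell$, the number of cycles of length at most $\ell$ has bounded expectation. With probability tending to $1$, no connected subgraph with at most $2\ell$ edges has two independent cycles.

Fix $\eta>0$. A non-simple vertex lies on a cycle of length $1$ or $2$. So we can choose $B$, then $B'$, such that with probability at least $1-\eta$ there are at most $B$ non-simple vertices and at most $B'$ cycles of length at most $15+6B$. Assume that this holds, that $\Gamma$ is connected, and that the third fact holds for $\ell=15+6B+30B'$. For any filling,
$$ K_f\leqslant1-(\ell_f-6B)/15 . $$
Call $f$ \emph{short} if $\ell_f\leqslant15+6B$ and \emph{long} if $\ell_f>\ell$. A region which is not short has $K_f<0$, and a long one has $K_f<-2B'$.

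Each component of $L$ follows a closed path of $\Gamma$ without backtracking. Two strands crossing the same sphere leave the adjacent block through different spheres. If both belonged to components which are not long, the union of the corresponding paths would have two independent cycles and at most $2\ell$ edges. This is excluded. It follows that the short regions run along distinct cycles, so there are at most $B'$ of them. Furthermore, the two other regions $f'$, $f''$ along an edge of a short region $f$ are long.

For $x\in\mathcal W$ and short $f$, we then have $K_fx_f\leqslant x_f\leqslant x_{f'}+x_{f''}$. Consequently
$$ \sum_fK_fx_f\leqslant\sum_{f\text{ not short}}K_fx_f+2B'\sum_{f\text{ long}}x_f . $$
The right-hand side is negative unless $x_f=0$ for all the regions which are not short, and in that case $x=0$. By compactness, (\ref{eq:neg}) holds. Since $\eta$ is arbitrary, the theorem follows.
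\end{proof}

\subsection{The leading exponent}

The orbifold group $\pi_1(X)$ is the quotient of $\pi_1(M)$ by the fibers of the Seifert pieces. Let $X^\circ$ be $X$ without its cone points, so that $\chi(X^\circ)=\chi^\circ$. The expected dimension of the character variety of $X^\circ$ in $\op{PSU}(N)$ is $-\chi^\circ(N^2-1)$. The number $c_p(N)$ is the codimension of the conjugacy class of an element whose eigenvalues are distributed as evenly as possible among the $p$-th roots of unity. Imposing this class at each cone point gives the expected dimension $2e(N)$.

So the exponent of Corollary \ref{cor:limits} is half the expected dimension of a space of flat connections pulled back from the shadow, which is the form predicted by Witten's conjecture. For a Seifert manifold of genus $g$ with one exceptional fiber, the formula for $e(N)$ at $N=2$ gives $3g-2$. This is the largest exponent in the expansion of \cite{Ch}.

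\end{document}
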